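\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact memory effect at the critical point of a hierarchical trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the dynamical-tree trap model of spin-glass memory in the limit of slow driving, throughout the critical window of its structural transition. For a general class of temperature and field protocols, the magnetization is determined by temperature records on the zero set of a reflected Brownian motion. This gives the zero-field-cooled curve explicitly as a function of waiting time, waiting temperature and branching ratio $\lambda$. A square-root cusp marks the waiting temperature. We also prove that, for a generic waiting temperature and a waiting time proportional to the cooling time, the memory signal tends to zero at every fixed $\lambda\neq1$. The critical point $\lambda_c=1$, where simulations suggested that memory ends, is thus the only branching ratio at which it survives this limit.
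\end{abstract}

\maketitle

A spin glass that is held at a temperature $T_w$ during cooling responds more weakly near $T_w$ when it is heated again~\cite{jonason,samarakoon}. This memory effect is often attributed to a hierarchy of valleys in the energy landscape, whose levels fall out of equilibrium one after another~\cite{sibani,bd}. The experiment combines a cooling ramp, a stop, and a heating ramp in a field. Following all three analytically is difficult even in simple models.

Hierarchical versions of Bouchaud's trap model~\cite{bouchaud} are well understood at constant temperature. Their aging functions were obtained by Bouchaud and Dean~\cite{bd} and by Sasaki and Nemoto~\cite{sn2}, and rigorous scaling limits are now known~\cite{fgg,gg,fh}. Temperature cycles have been studied mainly by simulations and scaling arguments~\cite{bd,sn1,sdbv}. Zhang {\em et al.}~\cite{zhang} introduced a dynamical tree model, in which the landscape is generated as it is explored, and simulated the complete experiment. They found a dip at $T_w$ that deepens with the waiting time and disappears as the branching ratio $\lambda$ approaches $\lambda_c=1$. They identified $\lambda_c$ as the point where a walker that ignores the barriers becomes diffusive. To our knowledge, neither a formula for this dip nor a solution of the thermal dynamics at $\lambda_c$ has been given.

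In this paper, we obtain both. We treat the full Metropolis dynamics, with infinitely many levels and a finite field, when the protocol lasts of order $\tau\to\infty$ steps. In the window $|\lambda-1|\sim\tau^{-1/2}$ we compute the limiting magnetization exactly and show that it retains the memory of a stop. At fixed $\lambda\ne1$ we show that this memory is lost. The limit theorems are proved in the appendices.

We first recall the model~\cite{zhang}, with $k_B=1$. The walker carries a list of entries $(\varepsilon_j,m_j)$. A saddle of level $l$ has entries $0,\dots,l-1$, and a minimum of level $l$ has entries $0,\dots,l$. The barrier $\varepsilon_j$ is exponential with mean $T_j=T_0r^j$, where $r<1$. The moment $m_j$ is independent of it and uniform on $[-\mathcal M_j,\mathcal M_j]$, with $\mathcal M_j$ decreasing geometrically. The magnetization is $M=\sum_jm_j$, and the energy in a field $H$ is $-\sum_jy_j$, where $y_j=\varepsilon_j+Hm_j$.

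From a saddle the walker proposes a minimum of the same level, a saddle one level deeper, or the saddle above, with probabilities $p_0$, $p_+$ and $p_-$. The first two moves append a freshly drawn entry and are accepted with probability $\min(1,e^{y/T})$. The third erases the last entry and is accepted with probability $\min(1,e^{-y/T})$, except at the root, where it is rejected. From a minimum the walker always proposes to erase the last entry. We fix $0<p_0<1$, put $\lambda=p_+/p_-$, and start at the root.

Step $n$ uses the temperature $T(s)$ and field $H(s)$ at $s=n/\tau\in[0,S]$. We take $T(s)$ positive, continuous and piecewise linear, with $T(0)>T_0$, and $H(s)$ piecewise constant. We assume that no plateau of $T(s)$ lies at one of the $T_j$, and that no plateau temperature is shared by two different intervals of constant field. The critical window is defined by
\begin{equation}
\tfrac12\,\sigma\sqrt\tau\,(\lambda-1)\to\mu\in\mathbb R,\qquad \sigma^2=\frac{1-p_0}{1+p_0}.
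\label{window}
\end{equation}

The mechanism at work in this window is as follows. The walker spends nearly all of its time at depths of order $\sqrt\tau$, where barriers are negligible. The upper entries change only during short bursts of returns to the top. A burst at a temperature $T<T_k$ leaves a barrier of order $\ln\tau$ at level $k$, and only a burst at least as hot can remove it. Each level therefore stores a temperature record.

To state this precisely, let $X(s)$ be Brownian motion with unit variance and drift $\mu$, started and reflected at $0$. Given $s>0$, let $g$ be its last zero before $s$. For each level $k$ define a time $b_k$ as follows. If $T(g)>T_k$, set $b_k=g$. Otherwise let $a_k$ be the last zero before $s$ with temperature above $T_k$, and let $b_k$ be a hottest zero in $(a_k,s]$.

\medskip
{\em Theorem 1 (record rule).} In the limit (\ref{window}),
\begin{equation}
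\langle M(s)\rangle\to\sum_{k\ge0}\left\langle F_k\!\left(\frac{H(b_k)}{\max\{T(b_k),T_k\}}\right)\right\rangle_{\!X},
\qquad F_k(x)=\mathcal M_k\coth(\mathcal M_kx)-\frac1x .
\label{record}
\end{equation}
\medskip

Here $F_k(x)$ is the mean of $m_k$ under the weight $e^{xm_k}$. The susceptibility follows from $F_k(x)\simeq\mathcal M_k^2x/3$.

We now apply Eq.~(\ref{record}) to the memory experiment. The system is cooled in zero field from $T_h>T_0$ to $T_b$ at unit rate in $s$. It stops for $t_w=w\tau$ steps at a temperature $T_w\in(T_b,T_0)$ different from all $T_j$. It is then heated at unit rate in a field $H>0$. A temperature $T$ is passed on cooling and on heating at the times
\begin{equation}
c(T)=T_h-T+w\,\mathbf 1_{T<T_w},\qquad h(T)=T_h+w+T-2T_b .
\end{equation}

The zeros of $X$ are the times at which the unreflected motion is at its running minimum. They form the range of a subordinator with Laplace exponent $\Phi(z)=\mu+\sqrt{\mu^2+2z}$. Inverting $1/\Phi$ and $\Phi/z$ gives its renewal density $U$, the tail $\Pi$ of its gap lengths, and the gap density $\nu=-\Pi'$:
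\begin{equation}
U(t)=\frac{e^{-\mu^2t/2}}{\sqrt{2\pi t}}-\frac\mu2\,{\rm erfc}\Big(\mu\sqrt{t/2}\Big),\qquad
\Pi(t)=2U(t)+2\mu,\qquad \nu(t)=\frac{e^{-\mu^2t/2}}{\sqrt{2\pi t^3}} .
\end{equation}
In particular, $g$ has density $U(g)\Pi(s-g)$~\cite{bertoin}.

Level $k$ contributes only if $b_k$ lies on the heating ramp. This requires $g=h(T')$ for some $T'>T_b$. If $T'>T_k$, there is no further condition. If $T'<T_k$, a gap of the zero set must also cover the cooling interval from $c(T_k)$ to $c(T')$. The limiting heating curve is therefore
\begin{align}
M(T)&=\sum_k\int_{T_b}^T dT'\,\Pi(T-T')\,W_k(T')\,F_k\!\left(\frac H{\max\{T',T_k\}}\right),\label{zfc}\\
W_k(T')&=\begin{cases}
U(h(T')), & T'>T_k,\\[4pt]
\displaystyle\int_0^{c(T_k)}\!dx\int_{c(T')}^{h(T')}\!dx'\;U(x)\,\nu(x'-x)\,U(h(T')-x'), & T'<T_k .
\end{cases}\label{W}
\end{align}

The stop is visible in Eq.~(\ref{W}) because $c(T')$ jumps at $T_w$. For every level with $T_k>T_w$, the function $W_k$ is smooth on either side of $T_w$ and has an upward jump there. The other levels are smooth at $T_w$. Since $\Pi(t)=\sqrt{2/\pi t}+O(1)$, the curve is Lipschitz just below $T_w$, while just above it
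\begin{align}
M(T)-M(T_w)&=\Gamma\sqrt{T-T_w}+O(T-T_w),\label{cusp}\\
\Gamma&=\sqrt{\frac8\pi}\sum_{k:\,T_k>T_w}F_k\!\left(\frac H{T_k}\right)\int_0^{T_h-T_k}\!dx\int_{T_h-T_w}^{T_h-T_w+w}\!dx'\;U(x)\,\nu(x'-x)\,U(h(T_w)-x').\nonumber
\end{align}
The amplitude $\Gamma$ is positive for all $w>0$ and all $\mu$. It vanishes for the reference curve $M_{\rm ref}$, which has $w=0$. Several stops produce one cusp each, by the same argument.

In the integral for $\Gamma$ we have $x'-x\ge T_k-T_w$, and $U(t)\le(2\pi t)^{-1/2}+|\mu|$. Hence
\begin{equation}
\Gamma\le C(1+\mu^2)\,e^{-\mu^2(T_*-T_w)/2},
\end{equation}
where $T_*$ is the smallest $T_k$ above $T_w$ and $C$ is independent of $\mu$. The cusp thus fades at a Gaussian rate on both sides of the window.

At $\lambda=1$ the double integral is elementary. Given $g=h$, the path up to $h$ is the modulus of a Brownian bridge. Brownian motion avoids zero in $(t_1,t_2)$ with probability $(2/\pi)\arcsin\sqrt{t_1/t_2}$~\cite{levy}, and the map $t\mapsto t/(h-t)$ transfers this law to the bridge. With $a=c(T_k)$, $c=c(T')$ and $h=h(T')$, we obtain
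\begin{equation}
M(T)=\frac1\pi\sum_k\int_{T_b}^T\frac{A_k(T')\,dT'}{\sqrt{(T-T')\,h}}\,F_k\!\left(\frac H{\max\{T',T_k\}}\right),\qquad
A_k=\frac2\pi\arctan\sqrt{\frac{a\,(h-c)}{h\,(c-a)}}
\label{arcsine}
\end{equation}
for $T'<T_k$, with $A_k=1$ for $T'>T_k$. Aging generated by the zeros of a random walk is a familiar phenomenon~\cite{gl}. What is new here is that the barriers convert the times of the zeros into stored temperatures.

The dip takes its simplest form when cooling starts far above $T_0$. Let $T_h\to\infty$ after $\tau\to\infty$. Both $M$ and $M_{\rm ref}$ then scale as $T_h^{-1/2}$, so the relative change $\Delta M/M_{\rm ref}$ studied in Ref.~\cite{zhang} stays finite. Levels with $T_k<T_w$ cancel from $\Delta M=M-M_{\rm ref}$, leaving
\begin{equation}
\sqrt{T_h}\,\Delta M(T)\to\frac1\pi\sum_{k:\,T_k>T_w}F_k\!\left(\frac H{T_k}\right)\int_{T_b}^{\min(T,T_k)}\frac{A_k^{w}(T')-A_k^{0}(T')}{\sqrt{T-T'}}\,dT' .
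\label{dip}
\end{equation}
Here, with $v=T'-T_b$,
\begin{equation}
\tan^2\frac{\pi A_k^w}2=\frac{2v}{T_k-T'+w}\quad(T'<T_w),\qquad
\tan^2\frac{\pi A_k^w}2=\frac{2v+w}{T_k-T'}\quad(T'>T_w).
\end{equation}

The curve (\ref{dip}) has its unique minimum exactly at $T_w$. To see this, put $Q=T_k-T_b+w>v$. Below $T_w$,
\[
\partial_vA_k^w=\frac2\pi\,\frac{Q}{(Q+v)\sqrt{2v(Q-v)}} .
\]
The logarithmic derivative of this expression in $Q$ is $v/[Q(Q+v)]-1/[2(Q-v)]<0$. Thus $A_k^w-A_k^0$ starts from zero and decreases strictly up to $T_w$, and so does the curve (\ref{dip}). For $T>T_w$, this negative part is integrated against a smaller kernel, and the rest of the integrand is positive. The depth of the minimum increases strictly with $w$, because $A_k^w$ decreases with $w$ below $T_w$. The dependences on $T_w$ and $t_w$ that define the memory effect are therefore exact properties of the critical tree.

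Away from the critical point the outcome is different.

\medskip
{\em Theorem 2.} Fix $\lambda\neq1$ and the memory protocol above. Then $\Delta M(T)\to0$ as $\tau\to\infty$, at every temperature of the heating ramp.
\medskip

For $\lambda>1$ the walker escapes before the field is applied. For $\lambda<1$ it returns to the top so often that all levels with $T_k>T_w$ freeze before the stop begins. The deeper levels are already in equilibrium, so the stop has nothing to act on. At $\lambda=1$ the returns are intermittent. A level can then remain unfrozen far below $T_k$, until a burst during the stop imprints $T_w$ on it.

In summary, we have derived the memory curve of the dynamical tree model across its critical window and proved that $\lambda_c=1$ is singled out by the thermal dynamics itself. Under slow driving, memory is not an order parameter that is positive below $\lambda_c$ and zero at $\lambda_c$. It persists at $\lambda_c$ and vanishes on both sides.

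These statements concern $\tau\to\infty$ at fixed $r$ and $t_w/\tau$. They do not contradict the dips seen for $\lambda<1$ at finite $\tau$~\cite{zhang}. We have not determined the rate of convergence, which may be very slow because the barriers grow only as $\ln\tau$. Stops exactly at some $T_j$, waiting times much longer than $\tau$, quenched trees and the static participation ratio are not covered.

\section*{Appendix A: A single descent}

Let $T_{\min}\le T(s)\le T_{\max}$. Fix $\delta>0$ and an integer $K$ with $T_K<T_{\min}/8$. Set
\[
J=\lceil\ln^2\tau\rceil,\qquad R=\lfloor\delta\sigma\sqrt\tau\rfloor,\qquad L=\ln R .
\]
We write ``whp'' for ``with probability tending to one as $\tau\to\infty$''. Only $O(\tau)$ entries are drawn, so whp all of them satisfy
\begin{equation}
\varepsilon_j\le2T_j\ln\tau .\tag{A1}
\end{equation}
Since $T_j$ and $\mathcal M_j$ decay geometrically, whp no move that appends or erases an entry $j\ge J$ is ever rejected. From now on we accept all such moves.

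A {\em descent} starts at time $0$, or at the first return to level $J$ after the previous descent. It ends when the walker reaches level $R$. Entries $j<J$ change only during descents. For $k<K$ define
\begin{equation}
\gamma_k(T)=\prod_{j\ge k}\min\Big(1,\frac T{T_j}\Big),\quad f_k(T)=T\gamma_{k+1}(T),\quad
\theta_k=f_k^{-1}\Big(\frac{\varepsilon_k}L\Big),\quad \Theta_k=\max_{k\le j<K}\theta_j ,\tag{A2}
\end{equation}
with $\Theta_k=0$ for the empty list. The function $f_k$ increases strictly from $0$, and its slope is bounded below for $T\ge T_{\min}/2$. Products like $\gamma_k$ appear as isothermal aging exponents in Ref.~\cite{sn2}.

\medskip
{\em Lemma.} Suppose that the temperature stays within a small $\omega>0$ of $T$, that the field is bounded, and that the initial list obeys (A1). The following estimates are uniform in the list and the protocol.

(a) Whp fewer than $R^{3/2}$ steps of the descent are taken from levels $\le J$.

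\noindent Suppose also that $|T-T_j|\ge\Delta>0$ for all $j$. Let $\eta=C\omega$, with $C$ large enough depending on $\Delta$.

(b) Whp every initial entry $j<K$ with $\theta_j>T+\eta$ survives. The deepest surviving initial entry, if there is one, whp has $j<K$ and $\theta_j\ge T-\eta$.

(c) Whp each new entry $k<K$ of the final list has $|\theta_k-T|\le\eta$ if $T<T_k$, and $\theta_k\le\eta$ if $T>T_k$.

(d) If $T>T_k$, initially $\Theta_k<T-\eta$, and $H$ is constant, then the final $m_k$ has mean $F_k(H/T)+O(\omega)+o(1)$.
\medskip

{\em Proof.} We use a time-dependent form of the standard recursion for escape probabilities on trees~\cite{lp}. Consider a step at time $n$ from a saddle of level $k$. Let $p_-u_k(n,B)$ be the probability that it leads to a saddle of level $k+1$ with a new entry in the set $B$, and that this entry is still in place when level $R$ is reached. Write $u_k(n)$ when $B$ is unrestricted, and $\underline u_k$, $\bar u_k$ for its infimum and supremum over $n$. For a given entry, let $\underline q$ and $\bar q$ be the infimum and supremum over time of its Boltzmann factor $q=e^{y/T}$.

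Each step from the saddle of level $k+1$ erases entry $k$ with probability $p_-\min(1,1/q)$. With probability $p_-u_{k+1}(n)$ it finishes the descent without returning. Otherwise the walker stays at, or returns to, this saddle. Summing over its visits, we find
\begin{equation}
\underline u_{k+1}\max(1,\underline q)\le\frac{P(\text{finish first})}{P(\text{erase first})}\le\bar u_{k+1}\max(1,\bar q).\tag{A3}
\end{equation}
Including the acceptance factor gives, for $k<J$,
\begin{equation}
\lambda\langle\phi(\underline u_{k+1},\underline q);B\rangle\le u_k(n,B)\le\lambda\langle\phi(\bar u_{k+1},\bar q);B\rangle,\qquad
\phi(u,q)=\frac{uq}{1+u\max(1,q)} ,\tag{A4}
\end{equation}
where the average is over a fresh entry of level $k$, restricted to $B$. Let $V_k(n)$ be the probability that the descent takes a step from a level-$k$ saddle at time $n$. At most one step appends the final entry $k$, so
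\begin{equation}
P(\text{final entry $k$ is new and in $B$})=p_-\sum_nV_k(n)\,u_k(n,B)\le1 .\tag{A5}
\end{equation}

The gambler's ruin formula gives $1/u_J=\sum_{i=1}^{R-J}\lambda^{-i}\asymp R$. For $K\le j<J$ we use
\[
uq-u^2q\max(1,q)\le\phi(u,q)\le uq .
\]
At these levels $\langle\bar q^2\rangle$ is bounded, and $\langle\underline q\rangle$ and $\langle\bar q\rangle$ are $1+O(T_j+\mathcal M_j)$. Also $\lambda^J\to1$ and $J/R\to0$. Hence $u_j\asymp1/R$ uniformly for $K\le j\le J$.

For the remaining levels we use $\phi\asymp\min(1,uq)$ for $u\le1$, together with
\[
u^{x}\le\langle\min(1,ue^{\varepsilon_j/T})\rangle\le u^{x}\,[1+\ln(1/u)],\qquad x=\min(1,T/T_j).
\]
The field changes $q$ only by a bounded factor. Induction on $k$ gives
\begin{equation}
R^{-\gamma_k(T+\omega)-o(1)}\le\underline u_k\le\bar u_k\le R^{-\gamma_k(T-\omega)+o(1)} .\tag{A6}
\end{equation}

(a) By (A5), the mean number of steps from saddles of level $j\le J$ is at most $1/(p_-\underline u_j)$. Put $\alpha=0.9\min(1,(T-\omega)/T_j)$. The time spent in one minimum of level $j$ has a bounded moment of order $\alpha$. By subadditivity of $t^\alpha$, the total time $t_j$ at level $j$ satisfies $\langle t_j^\alpha\rangle\le C/\underline u_j\le R^{1.2\alpha+o(1)}$ for small $\omega$. Markov's inequality gives $P(t_j>R^{1.4})\le R^{-0.2\alpha+o(1)}$. Since $\alpha$ is bounded below, we may sum over the $J+1$ levels.

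(b) For $K\le j<J$, the ratio (A3) is $O(\tau^{1/4}/R)$ by (A1), so whp all these entries are erased. For $j<K$, Eq.~(A6) places the ratio between
\[
R^{[f_j(\theta_j)-f_j(T+\omega)]/(T+\omega)-o(1)}\quad\text{and}\quad R^{[f_j(\theta_j)-f_j(T-\omega)]/(T-\omega)+o(1)} .
\]
It diverges if $\theta_j>T+2\omega$ and vanishes if $\theta_j<T-2\omega$.

(c) By (A5), the probability of a new final entry in $B$ is at most $\sup_nu_k(n,B)/\underline u_k$. Let $T<T_k$, and note that $f_k(T)=T_k\gamma_k(T)$. For $B=\{\varepsilon_k/L>f_k(T)+x\}$, use $\phi\le1$ and (A6). The probability is at most $R^{-x/T_k+O(\omega)+o(1)}$. For $B=\{\varepsilon_k/L<f_k(T)-x\}$, use $\phi\le uq$. The probability is at most $R^{-x(1/T-1/T_k)+O(\omega)+o(1)}$. Both bounds vanish when $x$ is a large multiple of $\omega$, and the slope bound on $f_k$ gives the claim.

If $T>T_k$, then $\langle\bar q\rangle<\infty$ at all levels $j\ge k$, and (A4) gives $u_j\asymp1/R$ there. For $B=\{\varepsilon_k>f_k(\eta)L\}$ we have $u_k(n,B)=o(1/R)$, as required.

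(d) At levels $j\ge k$ we may replace $\phi$ by $uq$, with a total relative error $o(1)$. For $j\ge K$ this follows from the second-moment bound, and for the other levels from dominated convergence. Moreover $\langle\bar q\rangle/\langle\underline q\rangle=1+O(\omega(T_j+\mathcal M_j))$. Therefore $\bar u_{k+1}/\underline u_{k+1}=1+O(\omega)+o(1)$, and
\[
\frac{u_k(n,B)}{u_k(n)}=\frac{\langle e^{y/T};B\rangle}{\langle e^{y/T}\rangle}+O(\omega)+o(1)
\]
uniformly in $n$ and $B$. By (b), the final entry $k$ is new whp. Equation (A5) now gives its law, in which $m_k$ has weight $e^{Hm_k/T}$. \hfill$\square$

\section*{Appendix B: Proof of Theorem 1}

Since $|m_k|\le\mathcal M_k$ and $\sum_k\mathcal M_k<\infty$, it suffices to treat one level $k$. Choose $K>k$. We take $\tau\to\infty$, then $\delta\to0$, then $\Delta\to0$. An event is {\em typical} if its probability tends to one in this order of limits.

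{\em Descents and zeros.} Generate the proposals at saddles of level $l>J$ from a separate i.i.d. sequence $\xi_i\in\{1,0,-1\}$. Observed at these steps only, $Y=l-J-1$ obeys $Y_{i+1}=\max(Y_i+\xi_i,0)$. Each such step takes one unit of time, or two if it visits a minimum. Consider the clock that counts only this time. By Donsker's theorem and the law of large numbers, $Y/(\sigma\sqrt\tau)$ converges to $X$ on this clock. The descents converge to the successive passages of $X$ from $0$ to $\delta$. We couple $X$ to $\xi$ so that these convergences hold in probability, independently of all other randomness.

A return from $\delta$ to $0$ takes longer than $S$ with probability at least a constant times $\delta$. The duration of a passage, divided by $\delta^2$, has a uniformly exponential tail. Typically, therefore, there are $N\le\delta^{-5/4}$ descents, each shorter than $\delta^{3/2}\tau$ on this clock.

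Apply the Lemma to each descent, with the protocol held constant after its first $2\delta^{3/2}\tau$ steps. Then $\omega=O(\delta^{3/2})$. By (a), the descent ends before this alteration takes effect, and the two clocks differ by $o(\tau)$.

Every passage starts at a zero, and every zero lies in a passage. Almost surely no zero falls at $s$, at a field switch, or at one of the finitely many times when $T$ equals some $T_j$. The descents thus typically avoid these times, and their starting temperatures $T^{(i)}$ satisfy $|T^{(i)}-T_j|\ge\Delta$. Note also that $N\eta=O(\delta^{1/4})\to0$.

{\em Records.} Let descent $i$ change $\Theta_k$ to $\Theta_k'$. Parts (b) and (c) have three consequences.

(i) If $T^{(i)}>T_k$, then entry $k$ is replaced and $\Theta_k'\le\eta$. Indeed, by (c) every stored $\theta_j$ with $k\le j<K$ is at most $\max(\eta,T_j-\Delta+\eta)<T^{(i)}-\eta$.

(ii) If $T^{(i)}<T_k$, then $|\Theta'_k-\max(\Theta_k,T^{(i)})|\le2\eta$. The upper bound follows from (c). If $\Theta_k>T^{(i)}+\eta$, the entry attaining $\Theta_k$ survives. Otherwise we use $\Theta_k'\ge T^{(i)}-\eta$, which follows from (c) if entry $k$ is replaced and from (b) if it survives.

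(iii) If entry $k$ survives, then $\Theta_k\ge T^{(i)}-\eta$ by (b), so $\Theta_k'\le\Theta_k+2\eta$.

By (i) and (ii), up to an error $O(N\eta)$, $\Theta_k$ equals the highest temperature at a zero since the last zero hotter than $T_k$. It is close to $0$ if there has been no such later zero.

{\em The case $T(g)<T_k$.} On a sloped piece of the protocol, the hottest zero is the first or the last one in the piece. For a piece starting at a positive time, its law has no atoms, even given the earlier path. With our assumption on plateaus, this shows that almost surely all hottest zeros in $(a_k,s]$ lie in a single interval $I$ of constant field $H_I$.

The record therefore rises by a strictly positive amount during $I$, and all zeros after $I$ and before $s$ are strictly colder. By (iii), entry $k$ is typically replaced during $I$, after $a_k$. By (b), it is not replaced between the end of $I$ and $s$. By (c), its barrier is of order $L$, so its value of $y$ during $I$ exceeds $|H_I|\mathcal M_k$.

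During $I$, generate each entry by drawing $y$ first and then $m$ given $y$. The motion in $I$ depends only on the $y$'s. Condition on $X$ and on all the randomness except that used to draw these $m$'s. This determines which entry $k$ is present at the end of $I$, or at $s$ if that is earlier. Its moment still has the conditional law of $m$ given $y$.

The joint density of $(y,m)$ is proportional to $e^{-(y-H_Im)/T_k}\mathbf 1_{y>H_Im}$. For $y>|H_I|\mathcal M_k$, the conditional law thus has exactly the weight $e^{H_Im/T_k}$. Since the event $\{T(g)<T_k,\ b_k\in I\}$ depends only on $X$, its contribution to $\langle m_k\rangle$ tends to its probability times $F_k(H_I/T_k)$.

{\em The case $T(g)>T_k$.} Let $n_i$ be the starting time of descent $i$, and $D_i$ the duration of the subsequent return from level $R$ to level $J$. Descents are short and $X(s)>0$. Hence the last descent before $s$ is typically the first one with $n_i+D_i>s\tau$.

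The event that this index equals $i$ depends only on $D_i$ and on the history up to $n_i$. Moreover, $D_i$ is independent of everything up to the end of descent $i$. We may therefore apply (d) conditionally on each of these disjoint events, and its hypothesis on $\Theta_k$ typically holds by the bound in (i). The temperature and field of the last descent converge to $T(g)$ and $H(g)$. This case contributes $\langle F_k(H(g)/T(g));\,T(g)>T_k\rangle_X$.

Adding the two cases gives Eq.~(\ref{record}). \hfill$\square$

\section*{Appendix C: Proof of Theorem 2}

{\em The case $\lambda>1$.} Fix $k$, and choose $l_0>k$ with $\lambda'=\lambda e^{-H\mathcal M_{l_0}/T_b}>1$. At saddles of level $l\ge l_0$, an accepted move to a deeper saddle is at least $\lambda'$ times as likely as an accepted move upward. From level $l$, the probability of ever returning to $l_0$ is thus at most $(\lambda')^{-(l-l_0)}$. The time to reach any fixed level is bounded in probability as $\tau\to\infty$. So whp entry $k$ never changes after the field is switched on. Its moment has mean zero at that time by symmetry. Both $M$ and $M_{\rm ref}$ therefore tend to zero.

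{\em The case $\lambda<1$.} We show that the laws of the state at the beginning and at the end of the stop differ by $o(1)$ in total variation. This suffices, because $M$ is bounded and the rest of the protocol is the same with and without the stop. Throughout this argument $H=0$ and $T\ge T_w$.

Let $T_k<T_w<T_{k-1}$. A {\em top visit} is a step from a saddle of level $<k$. Between top visits the walker is in a {\em trap}. This is either a minimum of level $<k$, or the subtree consisting of a level-$k$ saddle and everything below it. In the second case the barrier of the trap is $\varepsilon_{k-1}$.

Consider a step from a level-$k$ saddle, together with the excursion below it that the step may launch. Give each node its own sequence of proposals and acceptance variables. Raising the temperature can then only shorten the visit to each node. The duration is thus stochastically bounded by the corresponding duration $D$ at constant temperature $T_w$. By Wald's identity, the mean durations at levels $j\ge k$ obey
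\[
z_j=1+(p_0+\lambda z_{j+1})\,\frac1{1-T_j/T_w} .
\]
Truncating the depth and using monotone convergence gives $\langle D\rangle=z_k<\infty$, because $\lambda<1$ and $\sum_jT_j<\infty$. We need three consequences.

First, the excursion in progress at any given time lasts more than $G$ further steps with probability at most $\sum_{i\ge G}P(D>i)$, which tends to zero as $G\to\infty$. Second, while $T\ge T'$, a trap of barrier $\varepsilon$ has mean lifetime at most $Ce^{\varepsilon/T'}$. Third, its escape probability per step is at most $e^{-\varepsilon/T}$.

Now fix a closed piece of the cooling ramp with temperatures strictly between $T_w$ and $T_{k-1}$. Suppose a top visit occurs in it at time $n$. Put $t=\tau/\ln\tau$, and let $T'$ be the temperature at time $n+Gt$. Call a trap deep if $\varepsilon>T'\ln t$.

A top visit at level $j$ enters a deep trap with probability at least $p_0t^{-T'/T_j}$. As long as $T\ge T'$, the mean time it spends on the step itself and in a trap that is not deep is at most
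\[
1+C\langle e^{\varepsilon_j/T'};\,\varepsilon_j\le T'\ln t\rangle\le C't^{\,1-T'/T_j} .
\]
The ratio of this time to the entry probability is $O(t)$. Summing over visits and using Markov's inequality, we find that for a sufficiently large constant $G$, a deep trap is entered before $n+Gt$ with probability at least $1/2$.

The escape probability from a deep trap at time $n'$ on the ramp is at most
\[
t^{-T'/T(n'/\tau)}=\frac1t\exp\Big[-\frac{(n'-n-Gt)\ln t}{\tau\,T(n'/\tau)}\Big].
\]
Its sum over $n'\ge n$ is bounded independently of $\tau$. So with probability at least some $\kappa>0$, there is no top visit between $n+Gt$ and the end of the piece. Divide the piece into $3B$ equal blocks, and apply this to the first top visit in every third block. Since $Gt=o(\tau)$, all blocks contain a top visit with probability at most $(1-\kappa)^B$.

Next consider one block, with temperatures $T'>T''$ at its midpoint and end. Let $\varepsilon$ be the barrier of the trap occupied at its start. If $\varepsilon\le\frac12(T'+T'')\ln\tau$, then $e^{\varepsilon/T'}=o(\tau)$, and whp the block contains a top visit. Otherwise, the probability of leaving this trap between the end of the block and the end of the stop is $O(\tau e^{-\varepsilon/T''})\to0$. So whp a block without top visits is followed by none until the stop ends. Letting $B\to\infty$, we conclude that whp there is no top visit between the end of the piece and the end of the stop.

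We may therefore forbid escape from the occupied trap during this period. If the trap is a minimum, the state does not change. If it is a subtree, the entries $j\ge k$ evolve independently of the frozen ones. At constant $T_w$ they form an aperiodic chain that regenerates at the level-$k$ saddle with finite mean return time. Started there, this chain converges in total variation to its stationary law~\cite{mt}.

For large fixed $G$, with probability close to one, the walker visits this saddle between $2G$ and $G$ steps before the stop. From then on the temperature differs from $T_w$ by $O(G/\tau)$, so whp the motion can be coupled to the chain at $T_w$. Letting $\tau\to\infty$ and then $G\to\infty$ shows that the law at the beginning of the stop is within $o(1)$ of a stationary one. The stop changes it by $o(1)$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{jonason} K. Jonason, E. Vincent, J. Hammann, J.-P. Bouchaud, and P. Nordblad, Phys. Rev. Lett. {\bf 81}, 3243 (1998).
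\bibitem{samarakoon} A. Samarakoon {\em et al.}, Proc. Natl. Acad. Sci. USA {\bf 113}, 11806 (2016).
\bibitem{sibani} P. Sibani and K. H. Hoffmann, Phys. Rev. Lett. {\bf 63}, 2853 (1989).
\bibitem{bd} J.-P. Bouchaud and D. S. Dean, J. Phys. I France {\bf 5}, 265 (1995).
\bibitem{bouchaud} J.-P. Bouchaud, J. Phys. I France {\bf 2}, 1705 (1992).
\bibitem{sn2} M. Sasaki and K. Nemoto, Analysis on aging in the generalized random energy model, arXiv:cond-mat/0003484.
\bibitem{fgg} L. R. G. Fontes, R. J. Gava, and V. Gayrard, Ann. Appl. Probab. {\bf 24}, 857 (2014).
\bibitem{gg} V. Gayrard and O. G\"un, Aging in the GREM-like trap model, arXiv:1501.02986.
\bibitem{fh} L. R. Fontes and A. Hern\'andez, Scaling limits of the Bouchaud and Dean trap model on Parisi's tree in ergodic and aging time scales, arXiv:2505.20083.
\bibitem{sn1} M. Sasaki and K. Nemoto, J. Phys. Soc. Jpn. {\bf 69}, 2283 (2000).
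\bibitem{sdbv} M. Sasaki, V. Dupuis, J.-P. Bouchaud, and E. Vincent, Deviations from perfect memory in spin glass temperature cycling experiments, arXiv:cond-mat/0205137.
\bibitem{zhang} D. Zhang, T. Chen, M. Vucelja, S.-H. Lee, and G.-W. Chern, Phys. Rev. E {\bf 104}, 064105 (2021); arXiv:1804.09706.
\bibitem{bertoin} J. Bertoin, Subordinators: examples and applications, in Lecture Notes in Mathematics Vol. 1717 (Springer, Berlin, 1999).
\bibitem{levy} P. L\'evy, Compositio Math. {\bf 7}, 283 (1939).
\bibitem{gl} C. Godr\`eche and J. M. Luck, J. Stat. Phys. {\bf 104}, 489 (2001).
\bibitem{lp} R. Lyons and Y. Peres, {\em Probability on Trees and Networks} (Cambridge University Press, 2016).
\bibitem{mt} S. P. Meyn and R. L. Tweedie, {\em Markov Chains and Stochastic Stability} (Springer, London, 1993), Chap. 13.
\end{thebibliography}

\end{document}
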